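\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\ch}{\check{h}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The unitary theta operator, one vector field at a time}
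\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura variety, theta operator, Fourier-Jacobi expansion}
\subjclass[2020]{11G18, 14G35}

\begin{abstract}
We give short proofs of the two main theorems of de Shalit and Goren
on the theta operator of a unitary Shimura variety at an inert prime:
the formula for its action on Fourier-Jacobi expansions, and its
holomorphy, modulo $p$, across the non-ordinary locus. All signatures
are treated at once. The proof of holomorphy is a closed formula, and
it applies to vector-valued forms as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a quadratic imaginary field $E$, an odd prime $p$ inert in $E$,
and integers $n\ge m\ge1$. In \cite{dS-G3}, de Shalit and Goren
construct a differential operator $\Theta$ on $p$-adic modular forms
over the unitary Shimura variety of signature $(n,m)$, and prove two
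main theorems about it. The first computes $\Theta$ on Fourier-Jacobi
expansions. The second says that, on scalar-valued forms modulo $p$,
it creates no poles outside the $\mu$-ordinary locus. This note gives
simpler proofs of both (Theorems \ref{thm:FJ} and \ref{thm:hol}). From
\cite{dS-G3} we take the definitions only.

The original proof of the first theorem uses the logarithmic extension
of the Kodaira-Spencer isomorphism, a second Kodaira-Spencer map for
semi-abelian schemes, and the comparison theorem of
\cite[\S4.6]{Lan}. The original proof of the second, which extends the
case of signature $(2,1)$ treated in \cite{dS-G1}, starts from the
classification of the Dieudonn\'e modules on the Ekedahl-Oort stratum
of codimension one. Their deformations are computed separately for
$n=m$, $n=m+1$ and $n\ge m+2$, and poles are then estimated on a
ramified partial compactification of an Igusa cover.

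Our proofs start from the observation that each component of $\Theta$
is differentiation along a vector field with a prescribed
Kodaira-Spencer class. At a cusp these vector fields generate the
action of a torus, as one \v{C}ech cocycle shows. In characteristic
$p$, the component along such a vector field $\partial$ is determined
by the formula
\[
\beta\longmapsto\nabla_{\partial}\beta-\ell(\beta)\,Fz,
\]
where $\nabla$ is the Gauss-Manin connection, $F$ is Frobenius, and
$\ell,z$ are the linear data defining $\partial$. Every term is
holomorphic, so nothing needs to be known about the non-ordinary
points.

\medskip

The model for this formula is Katz's treatment of modular curves
\cite{Ka2}, where the Hodge filtration is split by the image of
Frobenius and the Hasse invariant clears the denominator. Katz's
method was carried over to PEL Shimura varieties by Eischen, Flander,
Ghitza, Mantovan and McAndrew \cite{E-F-G-M-M} and, when the ordinary
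locus is empty, by Eischen and Mantovan \cite{E-M}. These papers allow
vector weights and general CM fields. As is pointed out in
\cite[\S1.1]{E-M}, however, their method uses a higher power of the
Hasse invariant than \cite{dS-G3} does. In the formula above no such
factor is needed, because the adjunction between Frobenius and
Verschiebung removes the denominator. A far more general theory of mod
$p$ theta operators, built on flag spaces and Verma modules, is due to
Ortiz \cite{Or}.

Over the $\mu$-ordinary locus in characteristic $p$, our vector fields
span the foliation of \cite{dS-G2}, whose relation to $\Theta$ is
noted in \cite[\S2.2]{dS-G3}. The view of $p$-adic theta operators as
vector fields generating a group action is developed by Howe \cite{Ho}
and by Graham, van Hoften and Howe \cite{G-vH-H}. Finally, the
statement of Lemma \ref{lem:periods} is a special case of the known
expression of the Kodaira-Spencer class through logarithmic
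derivatives of periods (\cite[III, \S9]{F-C}, \cite[\S4.6]{Lan}). Our
point is that this case, in which only the periods move, is enough and
has a short direct proof.

\bigskip

The note is organized as follows. In \S\ref{sec:background} we recall
the $\mu$-ordinary locus $S_s^{\ord}$ of the Shimura variety modulo
$p^s$, the bundles $\cQ,\cP_\mu,\cP_0$ on it, and the automorphic
bundles $\cE_\rho$ made from them. In \S\ref{sec:theta} we recall the
operator $\Theta:\cE_\rho\to\cE_\rho\otimes\cP_\mu\otimes\cQ$. At a
cusp of rank $m$, Fourier-Jacobi expansions are indexed by a lattice
$\check H$, and $\cP_\mu\otimes\cQ\simeq\check H\otimes\cO$. In
\S\ref{sec:FJ} we prove the following.

\begin{thm*}[Theorem \ref{thm:FJ}]
If a section $f$ of $\cE_\rho$ has the expansion
$\sum a(\ch)\,q^{\ch}$ at a cusp of rank $m$, then the expansion of
$\Theta(f)$ there is $\sum a(\ch)\otimes\ch\cdot q^{\ch}$.
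\end{thm*}

In \S\ref{sec:hol}, which is independent of \S\ref{sec:FJ}, we work on
the special fiber $S$. There $\cP_\mu\simeq\cQ^{(p)}$. Put
$\cL=\det\cQ$.

\begin{thm*}[Theorem \ref{thm:hol}]
For every integer $k$, the operator $\Theta$ extends to
\[
\Theta:H^0(S,\cL^k)\to H^0(S,\cL^k\otimes\cQ^{(p)}\otimes\cQ).
\]
The same holds with $\cL^k$ replaced by the twist by $(\cQ,\cQ^{(p)})$
of any representation of $GL_m\times GL_m$.
\end{thm*}

The last sentence goes beyond \cite{dS-G3}, where the vector-valued
case is posed as a problem.

\section{Background}\label{sec:background}

\subsection{The Shimura variety}

\subsubsection{The moduli space}

Let $\kappa=\cO_E/p\cO_E$. Both theorems can be checked after the
faithfully flat extension of scalars from $W(\kappa)$ to
$W=W(\overline\kappa)$, so we work over $W$ and put $W_s=W/p^sW$. Let
$\Sigma,\Sb:\cO_E\to W$ be the structure map and its conjugate. A
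module $M$ over $\cO_E\otimes W$ splits by types as
$M(\Sigma)\oplus M(\Sb)$.

Let $\cS$ be the smooth $W$-scheme classifying principally polarized
abelian schemes with a compatible $\cO_E$-action of signature $(n,m)$
and a full level-$N$ structure, where $N\ge3$ is prime to $p$. Write
$\cA$ for the universal abelian scheme, $S_s=\cS\otimes W_s$ and
$S=S_1$.

\subsubsection{De Rham cohomology}\label{subsec:dR}

The bundle $\cH=H^1_{dR}(\cA/\cS)$ carries the Gauss-Manin connection
$\nabla$ and contains the Hodge bundle $\omega=\cP\oplus\cQ$, where
$\cP=\omega(\Sigma)$ has rank $n$ and $\cQ=\omega(\Sb)$ has rank $m$.
The polarization gives a perfect alternating pairing
$\langle\,,\rangle$ on $\cH$. It puts $\cH(\Sigma)$ and $\cH(\Sb)$ in
duality, and $\omega$ is its own annihilator. Hence
\begin{equation}\label{eq:perp}
\cQ=\{x\in\cH(\Sb)\mid\langle\cP,x\rangle=0\}.
\end{equation}
The Kodaira-Spencer isomorphism \cite[\S2.3.5]{Lan} is
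\[
\KS:\cP\otimes\cQ\simeq\Omega_{\cS/W},\qquad
\KS(\alpha\otimes\beta)=\langle\alpha,\nabla\beta\rangle .
\]

We recall how the right hand side is computed for any principally
polarized abelian variety $A$ over a field with a derivation
$\partial$ \cite[\S1.4]{Ka1}. Lift $\partial$ locally to derivations
$D_i$ of $\cO_A$, and let $c(\partial)\in H^1(A,\cO_A)\otimes\Lie A$
be the class of the cocycle of vector fields $(D_i-D_j)$. For
invariant differentials $\alpha$ and $\beta$, contracting
$c(\partial)$ with $\beta$ gives the image of $\nabla_\partial\beta$
in
\[
H^1(A,\cO_A)=\Lie A^t\simeq\Lie A,
\]
and the value of $\alpha$ on this vector is
$\langle\alpha,\nabla_\partial\beta\rangle$. These descriptions hold
up to signs which depend on conventions, but not on $A$. As usual, the
sign of the pairing is chosen so that
$\langle dt/t,\nabla(dt/t)\rangle=dq/q$ on the Tate curve.

\subsection{$p$-adic automorphic vector bundles}

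The $\mu$-ordinary locus $S^{\ord}$ is open and dense in $S$
\cite{We}. Let $S_s^{\ord}$ be the corresponding open subscheme of
$S_s$. Over it, $\cA[p^s]$ has a filtration with a multiplicative
subgroup $gr^2$, a local-local middle piece $gr^1$ and an \'etale
quotient $gr^0$. Restricting differentials to $gr^2$ gives an exact
sequence
\[
0\to\cP_0\to\omega\to\omega_{gr^2}=\cP_\mu\oplus\cQ\to0,
\]
where $\cP_0=\omega_{gr^1}\subset\cP$ has rank $n-m$ and
$\cP_\mu=\cP/\cP_0$. We write $pr_\mu:\cP\to\cP_\mu$ for the
projection.

Let $\rho$ be an algebraic representation of
$GL_m\times GL_m\times GL_{n-m}$ on a finite free $W_s$-module. The
bundle $\cE_\rho$ is the twist of $\rho$ by the torsor of bases of
$(\cQ,\cP_\mu,\cP_0)$. Its sections are the modular forms of weight
$\rho$ modulo $p^s$. A $p$-adic modular form is a compatible system of
these, so it suffices to treat each $s$ separately.

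\section{The theta operator}\label{sec:theta}

\subsection{The Igusa cover}

Let $\mathfrak{d}_E$ be the different of $E$, and $\mathfrak{G}$ the
$p$-divisible group of an elliptic curve over $W$ with complex
multiplication by $\cO_E$ of type $\Sigma$. The Igusa scheme $\Ig_s$
classifies pairs of $\cO_E$-linear trivializations
\[
(\mathfrak{d}_E^{-1}\otimes\mu_{p^s})^m\simeq gr^2,\qquad
\mathfrak{G}[p^s]^{n-m}\simeq gr^1,
\]
the second being locally liftable to an isomorphism of polarized
$p$-divisible groups. It is a finite \'etale Galois cover of
$S_s^{\ord}$ (\cite{Mo}, \cite{Man}).

Over $\Ig_s$, let $\chi_i:gr^2\to\mu_{p^s}$ be the trace of the $i$-th
coordinate, and decompose
\begin{equation}\label{eq:bases}
d\log\chi_i=\alpha_i+\beta_i,\qquad
\alpha_i\in\cP_\mu,\quad\beta_i\in\cQ .
\end{equation}
Then $(\alpha_i)$ and $(\beta_i)$ are bases of $\cP_\mu$ and $\cQ$. A
generator of $\omega_{\mathfrak{G}}$ likewise gives a basis of
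$\cP_0$. We call these bases, and the resulting basis of $\cE_\rho$,
the \emph{Igusa bases}.

\subsection{Theta and its components}

The Galois group changes the Igusa basis of $\cE_\rho$ by constant
matrices. The connection for which this basis is horizontal therefore
descends to a connection $\widetilde\Theta$ on $\cE_\rho$ over
$S_s^{\ord}$. By definition,
\[
\Theta=(1\otimes\psi)\circ\widetilde\Theta:
\cE_\rho\to\cE_\rho\otimes\cP_\mu\otimes\cQ,
\qquad\psi=(pr_\mu\otimes1)\circ\KS^{-1}.
\]
If $u$ is a linear form on $\cP_\mu\otimes\cQ$, then
$\partial=u\circ\psi$ is the vector field characterized by
\begin{equation}\label{eq:field}
\langle\alpha,\nabla_\partial\beta\rangle
=u(pr_\mu(\alpha)\otimes\beta)\qquad(\alpha\in\cP,\ \beta\in\cQ),
\end{equation}
and the $u$-component of $\Theta$ is
\begin{equation}\label{eq:component}
(1\otimes u)\,\Theta(f)=\widetilde\Theta_\partial(f).
\end{equation}
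In words, one applies $\partial$ to the coordinates of $f$ in the
Igusa basis. By the chain rule, (\ref{eq:field}) still implies
(\ref{eq:component}) after pull-back to a scheme $Z$ over
$S_s^{\ord}$, for a linear form $u$ over $Z$ and a $W_s$-derivation
$\partial$ of $\cO_Z$.

\section{Toroidal charts and Fourier-Jacobi expansions}\label{sec:FJ}

\subsection{The charts at a cusp of rank $m$}

This subsection recalls the standard constructions through which the
expansions are defined. See \cite[III--IV]{F-C} and
\cite[\S4.5, \S6.2, \S7.1.2]{Lan}.

\subsubsection{The torsor of periods}

A cusp $\xi$ of rank $m$ comes with the following data.
\begin{itemize}
\item Projective $\cO_E$-modules $X,Y$ of rank $m$, and a
conjugate-linear isomorphism $\phi:Y\simeq X$. We put
$T=\Hom(X,\Gm)$.
\item An abelian scheme $B$ over $W$ of signature $(n-m,0)$, and a
smooth $W$-scheme $C$ carrying an extension $0\to T\to G\to B\to0$.
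\item A lattice $H$, of index prime to $p$ in the group of symmetric
forms $h:Y\times Y\to\mathbb{Z}$ with $h(cy,y')=h(y,\overline cy')$
for $c\in\cO_E$ (the traces of hermitian forms). We put
$T_H=H\otimes\Gm$ and $\check H=\Hom(H,\mathbb{Z})$, and write
$[y\otimes y']\in\check H$ for $h\mapsto h(y,y')$. The elements of
$\check H$ which are non-negative on the positive definite forms make
up $\check H^+$.
\item A $T_H$-torsor $\Xi\to C$ and a tautological period homomorphism
$\iota:Y\to G(\Xi)$.
\end{itemize}
By the construction of $\Xi$, the torus $T_H$ acts by rescaling the
periods. Precisely, if $r_y:T_H\to T$ is the homomorphism with
$\phi(y')\circ r_y=[y\otimes y']$ for all $y'$, then
\begin{equation}\label{eq:rescale}
\iota(y)(tx)=r_y(t)\cdot\iota(y)(x)\qquad(t\in T_H,\ x\in\Xi).
\end{equation}
The functions on $\Xi$ with $g(tx)=\ch(t)g(x)$ form a line bundle
$\cL(\ch)$ on $C$. A section $a$ of $\cL(\ch)$, regarded as a function
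on $\Xi$, is written $a\,q^{\ch}$.

\subsubsection{The local charts}\label{subsec:charts}

Take a cone $\sigma$ of positive definite forms from the smooth cone
decomposition which defines the toroidal compactification, and a
connected affine open $C_0\subset C$. Let $R$ be the completion of
\[
\bigoplus_{\ch\ge0\text{ on }\sigma}H^0(C_0,\cL(\ch))\,q^{\ch}
\]
along the ideal $I$ generated by the terms with $\ch|_\sigma\ne0$.
Both $R$ and $R/I$ are regular domains of characteristic $0$. Let
$U\subset\Spec R$ be the open set lying over $\Xi$.

Mumford's construction, applied to $(G,\iota,\phi)$, yields a
semi-abelian scheme over $R$ with the same $I$-adic completion as $G$.
Its restriction to $U$ is the pull-back of $\cA$ by a morphism
$U\to\cS$. Over $U$ we then have $\omega=\omega_G$, and $G[p^s]$ is a
subgroup of $\cA[p^s]$ with \'etale quotient.

\subsubsection{The expansions}\label{subsec:expansions}

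The scheme $U_s=U\otimes W_s$ maps to $S_s^{\ord}$, and over it
$gr^2=T[p^s]$ and $gr^1=B[p^s]$. Thus
\[
\cP_\mu\oplus\cQ=\omega_T=X\otimes\cO,\qquad\cP_0=\omega_B\otimes\cO,
\]
and $pr_\mu$ is restriction to $T$. Accordingly
$\cE_\rho=M_\rho\otimes\cO$ for a free $W_s$-module $M_\rho$. The
groups $T[p^s]$ and $B[p^s]$ come from the strictly henselian ring
$W_s$ and can be trivialized over it. This lifts $U_s$ to $\Ig_s$ in
such a way that \emph{the Igusa basis of $\cE_\rho$ is a basis of}
$M_\rho$.

A section $f$ of $\cE_\rho$ which is regular along the boundary above
$\xi$ pulls back to an element of $M_\rho\otimes R$. Its decomposition
by weights,
\[
f=\sum_{\ch\in\check H^+}a(\ch)\,q^{\ch},\qquad
a(\ch)\in M_\rho\otimes H^0(C\otimes W_s,\cL(\ch)),
\]
is the Fourier-Jacobi expansion of $f$ at $\xi$.

Finally, use $\phi$ to view $h\in H$ as a bilinear form on
$X\otimes W$. The two type components of $X\otimes W$ are isotropic,
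and $H\otimes W$ is identified with the module of all pairings between
them. Dually, over $U_s$,
\begin{equation}\label{eq:ident}
\cP_\mu\otimes\cQ\simeq\check H\otimes\cO,\qquad
\alpha\otimes\beta\mapsto\bigl(h\mapsto h(\alpha,\beta)\bigr).
\end{equation}
This is the identification induced by
$\phi(y)\otimes\phi(y')\mapsto[y\otimes y']$, as in the proof of the
main theorem of \cite[\S3.2]{dS-G3}.

\subsection{The effect of $\Theta$ on Fourier-Jacobi expansions}

\subsubsection{Uniformization}

Let $K$ be a complete discretely valued field, and $A$ a principally
polarized abelian variety over $K$ with split semi-abelian reduction.
Let $(G,\iota,\phi)$ be its degeneration data, and $T=\Hom(X,\Gm)$ the
torus of $G$. In this situation Mumford's quotient is a quotient of
rigid analytic groups. We use the following classical facts
(\cite{Ra}, \cite[\S1, \S6]{B-L}; see \cite[\S3]{F-R-S-S} for a
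summary).
\begin{enumerate}
\item[(U1)] $A^{\an}=G^{\an}/\iota(Y)$. The quotient map extends the
identification of formal completions, and it has sections over the
members of an admissible covering.
\item[(U2)] The torus in the uniformization of $A^t$ is
$T'=\Hom(Y,\Gm)$. The map $T'^{\an}\to(A^t)^{\an}$ classifies the
family of line bundles obtained by descending the trivial bundle on
$G^{\an}$ along the characters of $Y$. The polarization induces the
isomorphism $T\simeq T'$ dual to $\phi$.
\end{enumerate}

\subsubsection{Moving the periods}

Let $\partial$ be a derivation of $K$ with $|\partial c|\le|c|$ for
all $c\in K$. Suppose that $G=G_0\otimes_{K_0}K$ for a subfield $K_0$
killed by $\partial$. A point $g:\Spec K\to G_0$ carries $\partial$ to
a tangent vector at $g$. We denote its translate to the origin by
$\partial\log g\in\Lie G$.

\begin{lem}\label{lem:periods}
Assume that $\nu(y)=\partial\log\iota(y)$ lies in $\Lie T$ for every
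$y\in Y$. Let $b$ be the bilinear form on $\omega_T=X\otimes K$ given
by $b(\phi(y),\eta)=\eta(\nu(y))$. Then
\[
\langle\alpha,\nabla_\partial\beta\rangle=b(\alpha|_T,\beta|_T)
\qquad(\alpha,\beta\in\omega_A=\omega_G).
\]
\end{lem}

\begin{proof}
On $G=G_0\times_{K_0}\Spec K$ the derivation $\partial$ has the lift
$D=(0,\partial)$. Translation by $g\in G(K)$ carries $D$ to
$D+\partial\log g$, by the product rule.

Since $\partial$ is bounded, algebraic lifts of $\partial$ extend by
continuity to analytic functions. Two continuous lifts differ by an
analytic vector field. By GAGA, the class $c(\partial)$ of
\S\ref{subsec:dR} can therefore be computed from any continuous local
lifts of $\partial$ to $A^{\an}$. Choose local sections $s_i$ as in
(U1) and take $D_i=s_i^*D$. On overlaps $s_j=\iota(y_{ij})\cdot s_i$
with $y_{ij}\in Y$ locally constant, so
\[
D_i-D_j=\nu(y_{ij}).
\]
Contracting with $\beta$ gives $e(\beta\circ\nu)$, where
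$e:\Hom(Y,K)\to H^1(A,\cO_A)$ sends $v$ to the class of $(v(y_{ij}))$.

The character $1+\varepsilon v$ of $Y$, where $\varepsilon^2=0$,
defines the line bundle with transition functions
$1+\varepsilon v(y_{ij})$. So by (U2), $e$ is the inclusion of
$\Lie T'$ in $\Lie A^t$, and the polarization identifies
$e(\beta\circ\nu)$ with the vector
\[
\bigl(\phi(y)\mapsto\beta(\nu(y))\bigr)=b(\,\cdot\,,\beta|_T)
\in\Hom(X,K)=\Lie T\subset\Lie A.
\]
The value of $\alpha$ on this vector is $b(\alpha|_T,\beta|_T)$. This
proves the formula up to a sign independent of $A$. The Tate curve,
with $G=\Gm$, $\iota(1)=q$ and $\partial=q\,d/dq$, shows that the sign
is $+$.
\end{proof}

\subsubsection{The first main theorem}

\begin{thm}\label{thm:FJ}
Let $s\ge1$, let $\rho$ be any weight, and let $f$ be a section of
$\cE_\rho$ whose Fourier-Jacobi expansion at a cusp $\xi$ of rank $m$
is $\sum_{\ch\in\check H^+}a(\ch)\,q^{\ch}$. Under the identification
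(\ref{eq:ident}), the expansion of $\Theta(f)$ at $\xi$ is
\[
\Theta(f)=\sum_{\ch\in\check H^+}a(\ch)\otimes\ch\cdot q^{\ch}.
\]
\end{thm}

\begin{proof}
For $h\in H$ let $\partial_h$ be the vector field on $\Xi$ generated
by the cocharacter $h$ of $T_H$, so that
\[
\partial_h(a\,q^{\ch})=\ch(h)\,a\,q^{\ch}.
\]
It preserves $I$, and so acts on the ring $R$ of any chart. We claim
that over $U$
\begin{equation}\label{eq:claim}
\langle\alpha,\nabla_{\partial_h}\beta\rangle=h(\alpha|_T,\beta|_T)
\qquad(\alpha\in\cP,\ \beta\in\cQ).
\end{equation}

As $R$ and $R/I$ are regular domains, the order of vanishing along $I$
is a discrete valuation on the fraction field of $R$. Let $K$ be the
completion. Functions on $U$ inject into $K$, so it is enough to check
(\ref{eq:claim}) over $K$. Mumford's construction commutes with the
base change $R\to\cO_K$, hence $\cA_K$ has degeneration data
$(G,\iota,\phi)$. The derivation $\partial_h$ preserves the powers of
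$I$, so it extends to $K$ with $|\partial_hc|\le|c|$. It kills the
function field $K_0$ of $C_0$, over which $G$ is defined.
Differentiating (\ref{eq:rescale}) gives
\[
\partial_h\log\iota(y)=dr_y(h)\in\Lie T,
\]
and the value of $\phi(y')$ on this vector is $h(y,y')$. Lemma
\ref{lem:periods} thus applies with $b=h$, and proves the claim.

Reduced modulo $p^s$, (\ref{eq:claim}) is the condition
(\ref{eq:field}) for $u=h$ and $\partial=\partial_h$. The Igusa basis
lies in $M_\rho$ (\S\ref{subsec:expansions}), so (\ref{eq:component})
reads
\[
(1\otimes h)\,\Theta(f)=\partial_hf
=\sum_{\ch}\ch(h)\,a(\ch)\,q^{\ch}.
\]
Letting $h$ run through a basis of $H$ gives the theorem.
\end{proof}

\section{Analytic continuation in characteristic $p$}\label{sec:hol}

\subsection{Frobenius and Verschiebung}

From now on $s=1$. Over all of $S$, the Frobenius and Verschiebung
isogenies induce $\cO_E\otimes\cO_S$-linear maps $F:\cH^{(p)}\to\cH$
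and $V:\cH\to\cH^{(p)}$, which satisfy
\begin{equation}\label{eq:FV}
VF=0,\qquad\langle x,Fz\rangle=\langle Vx,z\rangle^{(p)}.
\end{equation}
Because $p$ is inert, the Frobenius twist exchanges the two types.
Hence $V$ maps $\cP$ to $\cQ^{(p)}$, and $F$ maps $\cH(\Sigma)^{(p)}$
to $\cH(\Sb)$. The map
\[
V^2=V^{(p)}\circ V:\cH\to\cH^{(p^2)}
\]
is induced by an isogeny, so it is horizontal. The connection on its
target is a pull-back by Frobenius, and kills every section of the
form $x^{(p^2)}$.

\begin{lem}\label{lem:V}
Over $\Ig_1$, the map $V:\cP\to\cQ^{(p)}$ factors through $\cP_\mu$,
and
\[
V\alpha_i=\beta_i^{(p)},\qquad V^2\beta_i=\beta_i^{(p^2)}.
\]
In particular $V^2$ is injective on $\cQ$.
\end{lem}

\begin{proof}
The restriction $\omega\to\omega_{gr^2}$ commutes with $V$ and is the
identity on $\cQ$, so we may compute in $\omega_{gr^2}$. The
Verschiebung of $\mu_p$ is the identity, whence
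$V(d\log\chi_i)=(d\log\chi_i)^{(p)}$. Separating types in
(\ref{eq:bases}) gives $V\alpha_i=\beta_i^{(p)}$ and
$V\beta_i=\alpha_i^{(p)}$ there.
\end{proof}

We identify $\cP_\mu$ with $\cQ^{(p)}$ by means of $V$. Then
\[
\psi=(V\otimes1)\circ\KS^{-1}:\Omega_S\to\cQ^{(p)}\otimes\cQ
\]
is defined on the whole of $S$. If $\rho$ is a representation of
$GL_m\times GL_m$, then $\cE_\rho$ also extends to $S$, as the twist
of $\rho$ by $(\cQ,\cQ^{(p)})$. The bundles $\cL^k=(\det\cQ)^k$ are of
this kind.

\subsection{The second main theorem}

\begin{thm}\label{thm:hol}
Let $n\ge m\ge1$ and let $\rho$ be a representation of
$GL_m\times GL_m$. Then $\Theta$ extends uniquely from $S^{\ord}$ to a
differential operator $\cE_\rho\to\cE_\rho\otimes\cQ^{(p)}\otimes\cQ$
on $S$. In particular, for every $k\in\mathbb{Z}$ it extends to
\[
\Theta:H^0(S,\cL^k)\to H^0(S,\cL^k\otimes\cQ^{(p)}\otimes\cQ).
\]
\end{thm}

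\begin{proof}
Since $S$ is smooth and $S^{\ord}$ is dense, an extension is unique,
and we may work on an affine open $S'\subset S$ over which $\cQ$ is
free. Let $\lambda$ and $\ell$ be linear forms on $\cQ^{(p)}$ and
$\cQ$ over $S'$. The vector field
$\partial=(\lambda\otimes\ell)\circ\psi$ is regular on $S'$ and
satisfies
\begin{equation}\label{eq:partial}
\langle\alpha,\nabla_\partial\beta\rangle
=\lambda(V\alpha)\,\ell(\beta)\qquad(\alpha\in\cP,\ \beta\in\cQ).
\end{equation}
By (\ref{eq:component}), it suffices to extend
$\widetilde\Theta_\partial$ to $S'$ for each such $\partial$.

Choose a section $z$ of $\cH(\Sigma)^{(p)}$ over $S'$ with
$\lambda=\langle\,\cdot\,,z\rangle^{(p)}$ on $\cQ^{(p)}$, and define
\begin{equation}\label{eq:D}
D:\cQ\to\cH(\Sb),\qquad
D\beta=\nabla_\partial\beta-\ell(\beta)\,Fz.
\end{equation}
Clearly $D(c\beta)=\partial(c)\beta+c\,D\beta$ for any function $c$.

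\emph{The map $D$ takes values in $\cQ$.} Indeed, for $\alpha\in\cP$,
(\ref{eq:partial}) and (\ref{eq:FV}) give
\[
\langle\alpha,D\beta\rangle
=\lambda(V\alpha)\,\ell(\beta)
-\ell(\beta)\,\langle V\alpha,z\rangle^{(p)}=0,
\]
and we apply (\ref{eq:perp}).

\emph{Over $S'\cap S^{\ord}$ we have $D=\widetilde\Theta_\partial$.}
To see this, pull (\ref{eq:D}) back to the \'etale cover $\Ig_1$. As
$V^2$ is horizontal and $VF=0$, Lemma \ref{lem:V} gives
\[
V^2(D\beta_i)=\nabla_\partial(V^2\beta_i)
=\nabla_\partial\bigl(\beta_i^{(p^2)}\bigr)=0 .
\]
But $D\beta_i$ lies in $\cQ$, where $V^2$ is injective. So $D$ kills
the Igusa basis, and together with the Leibniz rule this characterizes
$\widetilde\Theta_\partial$.

This proves the theorem for the bundle $\cQ$, and the other weights
follow by linear algebra. Let $e=(e_1,\dots,e_m)$ be a basis of $\cQ$
over $S'$ and write $De=eM$. The matrix $M$ is regular on $S'$. Over
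$\Ig_1$ write $e=(\beta_1,\dots,\beta_m)g$, so that
$M=g^{-1}\partial g$. By Lemma \ref{lem:V}, the basis $e^{(p)}$ of
$\cQ^{(p)}$ differs from the Igusa basis by the matrix $g^{(p)}$,
whose entries are $p$-th powers and are killed by $\partial$. In the
trivialization of $\cE_\rho$ given by $(e,e^{(p)})$ we therefore have
\[
\widetilde\Theta_\partial
=\rho(g,g^{(p)})^{-1}\circ\partial\circ\rho(g,g^{(p)})
=\partial+d\rho(M,0),
\]
which is regular on $S'$. For $\cL^k$ this operator is
$\partial+k\tr(M)$.
\end{proof}

\begin{rem*}
The Hasse invariant $\det(V^2|_{\cQ})\in H^0(S,\cL^{p^2-1})$ equals
$1$ in the Igusa basis, so $\widetilde\Theta$ kills it. If $w$ is its
coordinate in the trivialization given by $e$, the last formula says
that $\partial w=\tr(M)\,w$. Thus $\psi(dw)$ is divisible by $w$. For
$n>m$, where $w$ is a reduced equation of the non-ordinary locus, this
is the vanishing which the Dieudonn\'e module computations of
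\cite[\S4.1]{dS-G3} establish as the key step towards holomorphy. Here
it comes out as a consequence.
\end{rem*}

\begin{thebibliography}{E-F-G-M-M}

\bibitem[B-L]{B-L} S. Bosch, W. L\"utkebohmert,
\emph{Degenerating abelian varieties},
Topology \textbf{30} (1991), 653--698.

\bibitem[dS-G1]{dS-G1} E. de Shalit, E. Z. Goren,
\emph{A theta operator on Picard modular forms modulo an inert prime},
Res. Math. Sci. \textbf{3} (2016); arXiv:1412.5494.

\bibitem[dS-G2]{dS-G2} E. de Shalit, E. Z. Goren,
\emph{Foliations on unitary Shimura varieties in positive
characteristic}, Compos. Math. \textbf{154} (2018); arXiv:1707.08102.

\bibitem[dS-G3]{dS-G3} E. de Shalit, E. Z. Goren,
\emph{Theta operators on unitary Shimura varieties},
Algebra Number Theory \textbf{13} (2019), 1829--1877;
arXiv:1712.06969.

\bibitem[E-F-G-M-M]{E-F-G-M-M} E. Eischen, M. Flander, A. Ghitza,
E. Mantovan, A. McAndrew,
\emph{Differential operators mod $p$: analytic continuation and
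consequences}, Algebra Number Theory \textbf{15} (2021);
arXiv:1902.10911.

\bibitem[E-M]{E-M} E. Eischen, E. Mantovan,
\emph{Entire theta operators at unramified primes},
Int. Math. Res. Not. (2022); arXiv:2002.09450.

\bibitem[F-C]{F-C} G. Faltings, C.-L. Chai,
\emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[F-R-S-S]{F-R-S-S} T. Foster, J. Rabinoff, F. Shokrieh,
A. Soto, \emph{Non-Archimedean and tropical theta functions},
Math. Ann. \textbf{372} (2018); arXiv:1705.08212.

\bibitem[G-vH-H]{G-vH-H} A. Graham, P. van Hoften, S. Howe,
\emph{$p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa
varieties}, arXiv:2607.07427.

\bibitem[Ho]{Ho} S. Howe,
\emph{A unipotent circle action on $p$-adic modular forms},
Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020); arXiv:2003.11129.

\bibitem[Ka1]{Ka1} N. M. Katz,
\emph{Algebraic solutions of differential equations ($p$-curvature and
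the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Ka2]{Ka2} N. M. Katz,
\emph{A result on modular forms in characteristic $p$},
in: Modular functions of one variable V, Lecture Notes in Math.
\textbf{601}, Springer, 1977, 53--61.

\bibitem[Lan]{Lan} K.-W. Lan,
\emph{Arithmetic compactifications of PEL-type Shimura varieties},
Princeton University Press, 2013.

\bibitem[Man]{Man} E. Mantovan,
\emph{On the cohomology of certain PEL-type Shimura varieties},
Duke Math. J. \textbf{129} (2005), 573--610.

\bibitem[Mo]{Mo} B. Moonen,
\emph{Serre-Tate theory for moduli spaces of PEL type},
Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 223--269.

\bibitem[Or]{Or} M. Ortiz,
\emph{Theta operators on Hodge type Shimura varieties},
arXiv:2601.11260.

\bibitem[Ra]{Ra} M. Raynaud,
\emph{Vari\'et\'es ab\'eliennes et g\'eom\'etrie rigide},
Actes du Congr\`es International des Math\'ematiciens (Nice, 1970),
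Tome 1, 473--477.

\bibitem[We]{We} T. Wedhorn,
\emph{Ordinariness in good reductions of Shimura varieties of
PEL-type}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 575--618.

\end{thebibliography}

\end{document}
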